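# Quantum limits on the axial oxygen splitting from $c$-axis polarized XAFS of a film and a single crystal of YBa$_2$Cu$_3$O$_{7-\delta}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booth, Bridges, Boyce and Claeson used x-ray absorption fine structure (XAFS) to limit the splitting of the axial oxygen [O(4)] site in a YBa$_2$Cu$_3$O$_{7-\delta}$ (YBCO) film to 0.09 Å. This limit is lowered here using exact inequalities for the pair distribution. The published Cu(1)-O(4) width and errors, with a mean bond frequency of at most 100 meV, give $\Delta_r<0.04$ Å for two equally occupied sites at 50 K. The limit holds for static and dynamic sites, and becomes 0.06 Å if the calibration error is doubled. For any linearly coupled polaron model, the summed XAFS amplitudes of the sites are proved not to exceed the Debye-Waller factor of the uncoupled bond, whatever the electronic interactions, hopping rate and temperature. Lower bounds on the amplitude restrict where a beat can occur. These bounds hold even though a polaronic distribution need not be a superposition of bare Gaussians, as an example shows. They exclude a polaronic reading of the published two-site fits to the single crystal.

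## I. Introduction

Whether the axial oxygen of YBCO occupies one site or two has been disputed since Mustre de Leon *et al.* [1] attributed a beat in the Cu XAFS near 12 Å$^{-1}$ to a splitting of 0.13 Å. Stern *et al.* [2] found that the evidence varied between samples. Booth *et al.* [3] saw the beat in a single crystal but not in films with the same $T_c$, and obtained $\Delta_r\lesssim0.09$ Å for a film on MgO. They remarked that the narrow peaks suggest a smaller value, but did not give one.

Neutron work has not found the splitting. Schweiss *et al.* [4] compared single-crystal displacements with lattice dynamics and saw no anomaly for O(4) along $c$. Gutmann *et al.* [5] could not refine a split O(4) site from powder pair distribution functions. Young *et al.* [6] could do so for some fitting ranges, with separations up to 0.05 Å, and also found two Cu(2)-O(4) distances. These are comparisons and refinements within particular models, and none concerns a film.

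Tunneling polarons meanwhile remain a proposed explanation of the beat [7–9]. They have mainly been studied by diagonalizing small clusters, which does not show what a general polaron model can produce. When the electronic paths have positive weights, the lattice distribution is known to be a mixture of displaced bare Gaussians [10,11]. Interacting fermions do not generally have positive weights.

The inequalities derived here need no such condition. The main theoretical results are the upper and lower envelopes of the XAFS amplitude, Eqs. (9), (13) and (14), which to my knowledge are new. The main result for YBCO is Eq. (17).

Section II lists the published inputs. Section III gives the bounds that hold with arbitrary anharmonicity, and Sec. IV treats polarons. Numerical limits follow in Sec. V. They are discussed in Sec. VI and summarized in Sec. VII.

## II. Experimental details

No new measurements or simulations are reported. For the film on MgO at 50 K, Ref. 3 gives a Cu(1)-O(4) width of $\sigma=0.035(2)$ Å, with an absolute error of up to about 15%. I take this fitted width as the rms spread of the bond length. Adding two standard errors and then the whole absolute error gives

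$$\sigma\le1.15\times0.039\ \text{Å},\qquad \sigma^2\le2.012\times10^{-3}\ \text{Å}^2. \tag{1}$$

The O(4) stretching modes lie at 63 meV (Raman [3]) and 71 meV (infrared [12]). The in-plane Cu-O stretching modes lie at 68 and 74 meV at the zone center [13]. Each bound below involves one frequency of the bond, which I assume does not exceed $\hbar\Omega=100$ meV. The reduced mass is $\mu=12.78$ amu, so $\hbar^2/2\mu=0.1635$ meV Å$^2$ and

$$\sigma_0^2\equiv\frac{\hbar}{2\mu\Omega}=1.635\times10^{-3}\ \text{Å}^2. \tag{2}$$

Both inputs are varied in Sec. VI B.

## III. Data analysis

### A. Basic XAFS

Let $u$ be the Cu(1)-O(4) separation along $c$, measured from its mean, and let $p$ be the conjugate momentum. Apart from scattering amplitudes, phases and slowly varying factors, the XAFS of this pair is

$$f(q)=\langle e^{iqu}\rangle,\qquad q=2k .$$

All other coordinates, including the electrons, will be called the environment. With $\hbar=1$, the Hamiltonian is $H=p^2/2\mu+W$, where $W$ commutes with $u$ and is otherwise arbitrary. Averages are thermal, at inverse temperature $\beta$.

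Sites are labeled by orthogonal projectors $P_a$ on the environment, with $\sum_aP_a=1$. A label may record a nearby vacancy or a hole on the ligand, and it need not be conserved. Site $a$ has occupancy $x_a=\langle P_a\rangle$, position $u_a=\langle P_au\rangle/x_a$ and variance $\sigma_a^2=\langle P_a(u-u_a)^2\rangle/x_a$. For two sites with occupancies $x$ and $1-x$ and full separation $\Delta_r$,

$$\sigma^2=\sum_ax_a\sigma_a^2+x(1-x)\Delta_r^2 . \tag{3}$$

### B. Minimum width of a site

Let $E_m$ and $w_m$ be the exact energies and Boltzmann weights. The vibrational spectrum of the bond is

$$\rho(\nu)=2\mu\nu\sum_{E_n>E_m}(w_m-w_n)|u_{mn}|^2\,\delta(\nu-E_n+E_m).$$

It has unit weight by the $f$-sum rule. In a harmonic crystal it is the phonon density of states projected on the bond. Since $|p_{mn}|=\mu|E_n-E_m||u_{mn}|$, its mean frequency is

$$\bar\omega=\frac1\mu\sum_{m,n}|w_m-w_n|\,|p_{mn}|^2 .$$

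*For any $W$, any labels and any temperature,*

$$\sum_ax_a\sigma_a^2\ge\frac1{2\mu\bar\omega}. \tag{4}$$

To prove this, set $X=u-\sum_au_aP_a$. Then $\langle X^2\rangle$ is the left side of Eq. (4), and $[X,p]=i$. The Cauchy-Schwarz inequality and $|w_m-w_n|\le w_m+w_n$ give

$$1=\Big|\sum_{m,n}(w_m-w_n)X_{mn}p_{nm}\Big|^2\le2\langle X^2\rangle\,\mu\bar\omega .$$

This is the standard argument for the quantum Cramér-Rao inequality [14], applied to the displacement from a fluctuating site. If $\bar\omega\le\Omega$, Eqs. (3) and (4) yield

$$x(1-x)\Delta_r^2\le\sigma^2-\sigma_0^2 . \tag{5}$$

Frozen disorder is included by bounding $\langle X^2\rangle$ in each configuration and averaging. Two static harmonic sites of frequency $\Omega$ give equality at $T=0$.

### C. Rigid double wells

An atom tunneling in a fixed double well need not leave a label in its environment, so this case requires another argument. Let $V'(u)$ be the average of $\partial W/\partial u$ at given $u$. Suppose the well is symmetric, $V$ falls monotonically from $u=0$ to minima at $\pm d$, and $V''\le\mu\Omega^2$. Then

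$$uV'(u)\le\mu\Omega^2|u|\max(|u|-d,0)\le\mu\Omega^2(|u|-d/2)^2 . \tag{6}$$

These inequalities remain true if $d$ is replaced by any smaller positive number.

Define $Q=\langle p^2\rangle/\mu^2\Omega^2$. The virial theorem, $\langle p^2\rangle/\mu=\langle uV'\rangle$, gives $Q\le\sigma^2-d\langle|u|\rangle+d^2/4$.

The lowest eigenvalue of $p^2+\lambda|u|$ is $\alpha\lambda^{2/3}$, where $-\alpha=-1.0188$ is the first zero of the derivative of the Airy function. Optimizing over $\lambda$ shows that every state obeys $\langle p^2\rangle\langle|u|\rangle^2\ge4\alpha^3/27$. Together with the Heisenberg relation, this gives

$$\sigma^2+\frac{d^2}4\ge Q+\frac{0.79\,d\,\sigma_0^2}{\sqrt Q},\qquad Q\ge\frac{\sigma_0^4}{\sigma^2}. \tag{7}$$

## IV. Isolating the XAFS signal due to a polaron

Consider now

$$H=\frac{p^2}{2\mu}+\frac12\mu\omega^2(u-A)^2+H_{\rm env}, \tag{8}$$

where $A$ and $H_{\rm env}$ are arbitrary Hermitian operators on the environment. The operator $A$ is the instantaneous equilibrium position, and $\langle A\rangle=\langle u\rangle=0$. The frequency $\omega$ is that of the bond with its environment frozen.

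Every harmonic lattice with linear electron-phonon coupling has this form once the other lattice coordinates are placed in $A$ and $H_{\rm env}$. In the proofs the environment has finitely many states. No constant depends on their number, so the bounds survive any convergent removal of this truncation.

The uncoupled bond has variance $\sigma_T^2=\coth(\beta\omega/2)/2\mu\omega$. The polaron's contribution to the signal and to the variance are defined by

$$f(q)=e^{-q^2\sigma_T^2/2}\,\Phi(q),\qquad s^2=\sigma^2-\sigma_T^2 .$$

### A. Upper envelope

*For every Hamiltonian of the form (8), any labels, any temperature and all $k$,*

$$|f(2k)|\le\sum_a\big|\langle P_ae^{2iku}\rangle\big|\le e^{-2k^2\sigma_T^2}. \tag{9}$$

Let $Y$ be a unitary operator on the environment, and put $H'=H_{\rm env}+\mu\omega^2A^2/2$. The imaginary-time-ordered averages of the free oscillator are the moments of a real Gaussian process $u(\tau)$ with covariance

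$$G(\tau)=\frac{\cosh[\omega(\beta/2-|\tau|)]}{2\mu\omega\sinh(\beta\omega/2)},\qquad G(0)=\sigma_T^2 .$$

Write $\mathbb E$ for the average over this process and $Z_{\rm osc}$ for the oscillator's partition function. Expanding in the coupling gives

$${\rm Tr}\,(e^{-\beta H}Ye^{iqu})=Z_{\rm osc}\,\mathbb E\big[e^{iqu(0)}F[u]\big],$$

$$F[u]={\rm Tr}_{\rm env}\Big[Y\,\mathcal T e^{-\int_0^\beta[H'-\mu\omega^2u(\tau)A]d\tau}\Big].$$

The functional $F$ is entire and grows at most exponentially in $\int|u|\,d\tau$. One may therefore complete the square:

$$\mathbb E\big[e^{iqu(0)}F[u]\big]=e^{-q^2G(0)/2}\,\mathbb E\,F[u+iqG].$$

Restoring the oscillator on the right gives the identity

$$\langle Ye^{iqu}\rangle=\frac{e^{-q^2\sigma_T^2/2}}Z\,{\rm Tr}\Big[Y\,\mathcal Te^{-\int_0^\beta[H-iqD(\tau)A]d\tau}\Big]. \tag{10}$$

Here $Z={\rm Tr}\,e^{-\beta H}$, and $D=\mu\omega^2G$ is positive with $\int_0^\beta D\,d\tau=1$.

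The term added to the full $H$ in Eq. (10) is bounded and anti-Hermitian. The trace is thus the limit as $N\to\infty$ of

$${\rm Tr}\Big[Y\prod_{j=1}^Ne^{-\beta H/N}U_j\Big],\qquad U_j=e^{iq(\beta/N)D(\tau_j)A},$$

where the $\tau_j$ are equally spaced and every $U_j$ is unitary. Hölder's inequality for traces states that $|{\rm Tr}\,M_1\cdots M_N|\le\prod_j({\rm Tr}|M_j|^N)^{1/N}$. Each factor here contributes $Z^{1/N}$, so the trace has modulus at most $Z$. Taking $Y=\sum_ae^{i\theta_a}P_a$, with phases that make every term positive, proves Eq. (9).

Static sites give equality in the second inequality at all $k$. Thus no hopping process can raise the summed site amplitudes above their static value.

### B. Effect of the hopping rate

Let $S(\nu)$, for $\nu\ge0$, be the symmetrized fluctuation spectrum of $A$ in the coupled system. Its total weight is $\langle A^2\rangle$. Then

$$s^2\ge\int S(\nu)\,h(\nu/\omega)\,d\nu,\qquad h(y)=\frac{2+y}{2(1+y)^2}, \tag{11}$$

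with equality at $T=0$.

To see this, expand Eq. (10) with $Y=1$ to second order in $q$. The result is the familiar relation between phonon and charge correlations [15],

$$s^2=\int_0^\beta\!\!\int_0^\beta D(\tau)D(\tau')\,C(\tau-\tau')\,d\tau\,d\tau' .$$

The function $C(\tau)=\langle\mathcal TA(\tau)A\rangle$ is even and has period $\beta$. The kernel $D$ is the periodic sum of $(\omega/2)e^{-\omega|\tau|}$, so the integrals can be unfolded:

$$s^2=\int_{-\infty}^\infty\frac\omega4(1+\omega|\tau|)e^{-\omega|\tau|}\,C(\tau)\,d\tau . \tag{12}$$

For $0\le\tau\le\beta$,

$$C(\tau)=\int S(\nu)\frac{\cosh[\nu(\beta/2-\tau)]}{\cosh(\beta\nu/2)}d\nu\ge\int S(\nu)e^{-\nu\tau}d\nu .$$

Periodicity extends this bound to all $\tau>0$, and it is an equality at $T=0$. Substitution in Eq. (12) gives Eq. (11).

### C. Lower envelope and the position of a beat

*If the spectrum of $A$ lies in an interval of length $\Delta_\infty$, then at any temperature*

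$$|\Phi(2k)|\ge\cos(k\Delta_\infty),\qquad 0\le2k\Delta_\infty\le\pi . \tag{13}$$

For a polaron that is either present or absent, $\Delta_\infty$ is the static splitting. Hopping therefore never moves a beat below the wave vector $\pi/2\Delta_\infty$ of the static beat.

For the proof, move the origin to the center of the interval and let $\delta=\Delta_\infty/2$. Hölder's inequality applied to Eq. (10) gives $|\Phi(z)|\le e^{\delta|z|}$ for complex $z$. The function $R(z)=[\Phi(z)+\Phi(-z)]/2$ is then entire of exponential type at most $\delta$. On the real axis it is real, and $|R|\le1$ by Eq. (9). Every such function obeys $R'^2+\delta^2R^2\le\delta^2$ [16]. Since $R(0)=1$, integration gives $\arccos R(q)\le q\delta$, which proves Eq. (13). Equally occupied static sites give equality.

A second bound uses only the excess variance. *In a nondegenerate ground state of any Hamiltonian of the form (8),*

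$${\rm Re}\,\Phi(2k)\ge1-4k^2s^2 . \tag{14}$$

Write $u=\ell(b+b^\dagger)$ with $\ell^2=1/2\mu\omega$. Let $|0\rangle$ be the ground state, and set $K=(H-E_0)/\omega\ge0$ and $B=A/2$. With $\psi(q)=e^{iq\ell b}|0\rangle$, normal ordering gives $\Phi(q)=\langle\psi(-q)|\psi(q)\rangle$. The commutator $[K,\ell b]=B-\ell b$ implies

$$q\,\psi'=-K\psi+iqB\psi . \tag{15}$$

Hence $\psi=\sum_j(iq)^j\psi_j$, where $\psi_0=|0\rangle$ and $\psi_j=(j+K)^{-1}B\psi_{j-1}$. This series converges for all $q$.

Define

$$\varphi=\psi-|0\rangle,\quad n=\|\varphi\|^2,\quad \epsilon=\langle\varphi|K|\varphi\rangle,\quad c=\langle0|B(1+K)^{-1}B|0\rangle .$$

For $q>0$, take the real part of the scalar product of Eq. (15) with $\varphi$. The term $iq\langle\varphi|B|\varphi\rangle$ drops out, leaving

$$\tfrac12qn'+\epsilon=q\,{\rm Re}\langle\varphi|iB|0\rangle\le q\sqrt{c(n+\epsilon)}\le\tfrac12(cq^2+n+\epsilon).$$

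This says that $(n/q)'+\epsilon/q^2\le c$. Integrating from zero, and using $\epsilon\ge0$, gives

$$n+J\le cq^2,\qquad J\equiv\int_0^q\frac{\epsilon(t)}t\,dt .$$

Equation (15) also gives $\|\psi\|^2=1-2J$. The same statements hold at $-q$, by reversing the sign of $B$. With subscripts denoting $\pm q$,

$$\begin{aligned}{\rm Re}\,\Phi&=\tfrac12\big(\|\psi_+\|^2+\|\psi_-\|^2-\|\varphi_+-\varphi_-\|^2\big)\\&\ge1-(J_++n_+)-(J_-+n_-)\ \ge\ 1-2cq^2 .\end{aligned}$$

Finally, Eq. (11) at $T=0$ reads $s^2=\langle0|Ah(K)A|0\rangle$. Since $h(y)\ge1/[2(1+y)]$, it follows that $2c\le s^2$, which proves Eq. (14).

### D. Relation to a superposition of Gaussians

Suppose $H_{\rm env}$ has nonpositive off-diagonal elements in a basis that diagonalizes $A$. All paths in Eq. (10) then have positive weight. In this known case [10,11], $\Phi$ is the characteristic function of the real variable $a=\int D(\tau)A(\tau)d\tau$, whose variance is $s^2$. Integrating $|\partial_q\langle\cos qa\rangle|\le s(1-\langle\cos qa\rangle^2)^{1/2}$ gives, at any temperature,

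$${\rm Re}\,\Phi(2k)\ge\cos2ks,\qquad 0\le2ks\le\pi/2 . \tag{16}$$

In general no such variable exists. Take four environmental states $|0\rangle,\dots,|3\rangle$ with energies $0,\omega,5\omega,2\omega$. Let $B$ be real and symmetric, with nonzero elements

$$B_{01}=2\lambda,\quad B_{02}=6\lambda,\quad B_{13}=-200\lambda,\quad B_{23}=216\lambda .$$

At $T=0$ and to leading order in $\lambda$, the recursion below Eq. (15) gives

$$\psi_1=\lambda(|1\rangle+|2\rangle),\quad\psi_2=4\lambda^2(|0\rangle+|3\rangle),\quad\psi_3=\lambda^3(-198|1\rangle+111|2\rangle),$$

and $\langle0|\psi_4\rangle=67.5\lambda^4$. The coefficient of $q^4$ in $\Phi$ is therefore

$$\sum_{j=0}^4\langle\psi_j|\psi_{4-j}\rangle=(135-174+32)\lambda^4=-7\lambda^4 .$$

A superposition of bare Gaussians would give $\langle a^4\rangle/24\ge0$. Equations (9), (13) and (14) thus cover models in which the superposition picture is false.

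## V. Limits

### A. O(4)-site distribution in the single crystal

The tabulated two-site fit of Ref. 3 has imaginary Cu(1)-O(4) widths, which its authors recognized as unphysical. Their alternative gives each site $\sigma_a\approx0.04$ Å and a fourth cumulant $M_4\approx2.7\times10^{-5}$ Å$^4$. These widths are compatible with Eq. (4) within errors, so the variance alone cannot reject this fit.

The envelope does reject it. The summed site amplitude, $\exp(-2k^2\sigma_a^2+\frac23k^4M_4)$, is 0.92 at 12 Å$^{-1}$ and 1.07 at 14 Å$^{-1}$. For $\omega\le\Omega$, Eq. (9) allows only 0.62 and 0.53.

One can add to $\sigma_a^2$ the whole allowance made in Eq. (1), $0.79\times10^{-3}$ Å$^2$, and also lower the amplitude by 15%. The value at 14 Å$^{-1}$ is still 0.67, which would require $\hbar\omega>150$ meV. The fitted components therefore cannot be the states of a linearly coupled polaron with a realistic bond stiffness. This conclusion concerns the fit, and does not explain the measured beat.

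### B. The film on MgO

Equations (1), (2) and (5) give $x(1-x)\Delta_r^2\le3.77\times10^{-4}$ Å$^2$ at 50 K. For the equal occupancies used in the two-site fit of Ref. 3,

$$\boxed{\Delta_r\le0.039\ \text{Å}.} \tag{17}$$

A second site 0.13 Å from the first can hold at most 2.3% of the O(4) atoms.

For a rigid symmetric double well, put $d=0.024$ Å in Eq. (7). The left side is at most $2.16\times10^{-3}$ Å$^2$. The right side increases with $Q$ over the allowed range $Q\ge1.328\times10^{-3}$ Å$^2$, and exceeds $2.17\times10^{-3}$ Å$^2$ there. This $d$ and all larger values are excluded, so the minima are less than 0.048 Å apart.

For polaron models with $\omega\le\Omega$, the film has $s<0.0195$ Å. With positive path weights, Eq. (16) excludes a zero of the amplitude below $k=40$ Å$^{-1}$. For an arbitrary environment, Eq. (14) excludes one below 25 Å$^{-1}$ in the ground state, provided Eq. (1) also holds at $T=0$. The measured range ended at 16 Å$^{-1}$.

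## VI. Discussion

### A. Split O(4) site

Following Ranninger, Booth *et al.* suggested that the film and the crystal contain the same polarons, with hopping rates differing by less than a factor of two. Equation (11) tests this idea.

A half-occupied polaron with $\Delta_\infty=0.12$ Å has $\langle A^2\rangle=3.6\times10^{-3}$ Å$^2$. Because $h$ decreases and $h(1)=3/8$, at most 28% of its fluctuation spectrum in the film can lie below $\omega$. Because $h$ is convex, the mean frequency of that spectrum must exceed $4.6\,\omega$.

Moreover, $yh(y)$ increases with $y$. At $T=0$, slowing every fluctuation by a given factor therefore raises $s^2$ by no more than that factor. A zero of the amplitude at 12 Å$^{-1}$ requires $s^2\ge1.73\times10^{-3}$ Å$^2$ by Eq. (14), or $4.28\times10^{-3}$ Å$^2$ with positive weights. The fluctuations in the crystal would have to be more than 4 times slower than in the film, or 11 times slower with positive weights. These factors refer to the actual fluctuation frequencies, which can depend steeply on a bare hopping integral.

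Equation (17) concerns O(4) relative to Cu(1). It does not exclude the two Cu(2)-O(4) distances of Ref. 6, since that bond is much broader ($\sigma=0.059$ Å in the film).

### B. Reliability of the broadening parameter

The weakest input is the absolute width. The central value of 0.035 Å would require $\hbar\bar\omega\ge133$ meV by Eq. (4), far above the measured phonons. It must therefore be biased low. For $\hbar\bar\omega\le80$ meV the smallest possible width is 0.0452 Å, just beyond Eq. (1). The quoted 15% may thus be too small, and Table I shows the effect of enlarging it.

**Table I.** Upper limit on $\Delta_r$ (Å) in the film at 50 K, for $x=1/2$. Each row also includes two standard errors. The dash marks a width below the quantum minimum.

| Absolute error | Largest $\sigma$ (Å) | $\hbar\Omega=80$ meV | 100 meV | 150 meV |
|---|---|---|---|---|
| 15% (published) | 0.0449 | – | 0.039 | 0.061 |
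| 30% | 0.0507 | 0.046 | 0.062 | 0.077 |
| 50% | 0.0585 | 0.075 | 0.085 | 0.097 |

With twice the published error and a cutoff near the measured phonons, the limit is still below 0.05 Å. To allow 0.09 Å at $\hbar\Omega=100$ meV, the true width would have to exceed the fitted one by more than 70%.

Near $T_c$ the fitted width rises to 0.040 Å [3]. If the errors there are the same as at 50 K, Eq. (5) gives $\Delta_r\le0.061$ Å throughout 20–200 K.

## VII. Conclusions

Zero-point motion accounts for most of the Cu(1)-O(4) width in the YBCO film. With the published errors and a mean bond frequency of at most 100 meV, the limit on an equally occupied splitting at 50 K falls from 0.09 Å to 0.04 Å. This applies to frozen and fluctuating sites with any anharmonicity. The minima of a rigid symmetric double well with the corresponding maximum stiffness are less than 0.05 Å apart. These numbers depend on the calibration of one published width, which should be remeasured.

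The inequalities do not depend on that calibration. In every linearly coupled polaron model, the XAFS amplitude lies below the bare Debye-Waller factor, and hopping cannot bring a beat below its static position. In the ground state, no zero of the amplitude occurs below $k=1/2s$. I have proved a finite-temperature counterpart of this last statement only for positive path weights.
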